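\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E_N}
\newcommand{\PP}{\mathbb P_N}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}

\begin{document}

\begin{center}
{\Large\bf A short derivation of the kinetic limit\\[3pt] of coagulating planar Brownian particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hammond and Rezakhanlou showed that a system of order $|\log\e|$ planar Brownian particles, coagulating at range $\e$, is governed as $\e\to0$ by the Smoluchowski equation. We give a short, self-contained proof under weaker hypotheses. It applies It\^o's formula to an explicit truncated logarithm, solves no auxiliary equation, and needs correlation bounds only for two or three particles of bounded mass.
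\end{abstract}

\section{Introduction}

Small particles suspended in a fluid diffuse, and may stick together when they meet. If each has a bounded number of encounters per unit time, the density $f_n$ of particles of mass $n\in\N=\{1,2,\dots\}$ is expected to obey the Smoluchowski system
\begin{equation}\label{pde}
\partial_t f_n=d(n)\Delta f_n+Q_1^n(f)-Q_2^n(f),
\end{equation}
with gain and loss terms
\[
Q_1^n(f)=\frac12\sum_{m=1}^{n-1}\beta(m,n-m)f_mf_{n-m},\qquad
Q_2^n(f)=f_n\sum_{m=1}^\infty\beta(n,m)f_m .
\]
Hammond and Rezakhanlou derived this system from a particle model in dimension at least three \cite{HR3} and in the plane \cite{HR2}. Our purpose is to give a simpler proof of the planar theorem.

A \emph{test function} is a smooth, compactly supported $J:\R^2\times[0,\infty)\to\R$. Non-negative functions $f_n$ form a \emph{weak solution} of \eqref{pde} with initial data $h_n$ if $f_n$, $Q_1^n(f)$ and $Q_2^n(f)$ are locally integrable on $\R^2\times[0,\infty)$ and, for all $n$ and all test functions $J$,
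\begin{equation}\label{weak}
\int h_nJ(\cdot,0)\,dx+\iint\Big[f_n\big(\partial_t+d(n)\Delta\big)J+\big(Q_1^n(f)-Q_2^n(f)\big)J\Big]dx\,dt=0 .
\end{equation}

The model of \cite{HR2} is specified by diffusion coefficients $d:\N\to(0,\infty)$, symmetric coagulation propensities $\alpha:\N^2\to[0,\infty)$, a H\"older continuous $V:\R^2\to[0,\infty)$ with compact support and integral one, and initial densities $h_n\ge0$ with $Z=\sum_n\int h_n\in(0,\infty)$. The number $N$ of particles determines the interaction range $\e<1$ through
\[
L:=|\log\e|=N/Z .
\]
For a function $W$ on the plane we write $W^r(x)=r^{-2}W(x/r)$. Particle $i\in\{1,\dots,N\}$ has position $x_i$ and mass $m_i$, and the rules are as follows.
\begin{itemize}
\item At time zero the pairs $(x_i,m_i)$ are independent, with density $h_n(x)/Z$ at $(x,n)$.
\item The positions satisfy $dx_i=\sqrt{2d(m_i)}\,dB_i$, for independent standard Brownian motions $B_i$.
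\item Each unordered pair $\{i,j\}$ collides at rate $L^{-1}\alpha(m_i,m_j)V^\e(x_i-x_j)$. Here $V$ is taken to be even, which is no restriction, since the generator in \cite{HR2} depends only on its even part.
\item At a collision, $(m_i,m_j)$ becomes $(m_i+m_j,0)$ with probability $m_i/(m_i+m_j)$, and $(0,m_i+m_j)$ otherwise. Mass zero marks a particle that has been absorbed, and we put $d(0)=\alpha(0,\cdot)=\alpha(\cdot,0)=0$.
\end{itemize}
We write $\PP$ and $\E$ for probability and expectation. With this labelling the particles are exchangeable, their paths are continuous, and each mass is non-decreasing until it drops permanently to zero. There are fewer than $N$ collisions. Exchangeability and conservation of total mass give
\begin{equation}\label{mass}
\E\, m_i(t)=Z^{-1}\sum_n n\int h_n\qquad\text{for all }i\text{ and }t .
\end{equation}

The empirical measures are
\[
g_n(dx,t)=L^{-1}\sum_i\one\{m_i(t)=n\}\,\delta_{x_i(t)}(dx).
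\]
Let $g$ be the measure on $\R^2\times\N\times[0,\infty)$ whose part at mass $n$ is $g_n=g_n(dx,t)\,dt$. It lies in the space $\mathcal M$ of measures whose time marginal is at most $Z\,dt$. We give $\mathcal M$ the topology of weak convergence on each bounded time interval, which is finer than the vague topology.

Put $\bar d(m)=\max_{l\le m}d(l)$. We make two assumptions:
\begin{align}
&\text{each $h_n$ is locally bounded, and }\textstyle\sum_n n\int h_n<\infty;\label{h1}\\
&\text{for each $n$,}\quad \bar d(m)\min\{1,\alpha(n,m)\}=o(m)\quad\text{as }m\to\infty.\label{h2}
\end{align}

\begin{theorem}\label{main}
Assume \eqref{h1} and \eqref{h2}, and let $\mathcal P_N$ be the law of $g$ under $\PP$. Then $\{\mathcal P_N\}$ is tight. Under any limit point $\mathcal P$, almost surely $g_n=f_n(x,t)\,dx\,dt$ for all $n$, where $\{f_n\}$ is a weak solution of \eqref{pde} with initial data $\{h_n\}$ and
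\begin{equation}\label{beta}
\beta(n,m)=\frac{2\pi\big(d(n)+d(m)\big)\alpha(n,m)}{2\pi\big(d(n)+d(m)\big)+\alpha(n,m)} .
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item This contains Theorem 1.1 of \cite{HR2}. There the $h_n$ are continuous and $\sum nh_n\in L^1$, which gives \eqref{h1}. It is also assumed there that $\alpha\le\gamma$ for a positive function $\gamma$ satisfying
\[
l\,\gamma(n,m)\max\big\{1,(d(m)/d(l))^3\big\}\le m\,\gamma(n,l)\qquad(l<m).
\]
Applying this twice gives $\gamma(n,m)/m\le\gamma(n,l)/l\le\gamma(n,1)(d(1)/d(l))^3$ for $1\le l\le m$. Hence $\bar d(m)\alpha(n,m)^{1/3}=O(m^{1/3})$, and \eqref{h2} follows because $\min\{1,\alpha\}\le\alpha^{1/3}$.
\item The three conditions that \cite{HR2} places on potentials of the initial data are not needed. If $d$ is bounded, then \eqref{h2} holds for every $\alpha$.
\end{itemize}

The main step is the Stosszahlansatz, which expresses the number of collisions through a product of densities. Let $\nu_{ij}(t)=\nu_{ji}(t)$ count the collisions of $i$ with $j$ up to time $t$. Given masses $n$ and $m$, put $\chi_{ij}=\one\{m_i=n,\,m_j=m\}$ and
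\[
\Lambda_{n,m}(J)=L^{-1}\sum_{i\ne j}\int_0^\infty\chi_{ij}(t-)\,J(x_i,t)\,d\nu_{ij}(t).
\]
Fix a smooth radial $\theta:\R^2\to[0,1]$, supported in the unit disc and equal to one near the origin. Define $\varphi$ and $\eta$ by
\begin{equation}\label{phi}
\varphi(x)=\frac{\theta(x)}{2\pi}\log\frac1{|x|},\qquad \Delta\varphi=\eta-\delta_0 .
\end{equation}
Then $\varphi\ge0$, and $\eta$ is smooth, is supported in the unit disc and has integral one. It need not be non-negative.

\begin{prop}\label{stoss}
For all $n,m\in\N$ and every test function $J$,
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\E\Big|\Lambda_{n,m}(J)-\beta(n,m)\int J\cdot(\eta^\delta*g_m)\,dg_n\Big|=0,
\]
where the convolution acts on the space variable.
\end{prop}

Here is the mechanism behind \eqref{beta}. We assign to each pair of masses $n,m$ a potential $G(x_i-x_j)$, where $\Delta G$ is close to $\eta^\delta-V^\e$. Write $D=d(n)+d(m)$ and let $\lambda$ be the collision rate. Diffusion creates potential at scale $\delta$ at rate $Df_nf_m$, and removes it at scale $\e$ at rate $D\lambda/\alpha$. Collisions remove it at rate $\lambda/2\pi$, because in the plane $G/L$ is asymptotically \emph{constant}, equal to $1/2\pi$, over the range of interaction. The balance $Df_nf_m=\lambda(D/\alpha+1/2\pi)$ says that $\lambda=\beta f_nf_m$.

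We end with earlier work and our debts to it. Kinetic limits with constant diffusivity were obtained by Lang and Nguyen \cite{LN} and, for annihilating spheres, by Sznitman \cite{Sz}; see Norris \cite{No} for mass-dependent diffusivity. The proofs in \cite{HR2,HR3} solve a corrector equation for each pair of masses, compare the resulting pair functional with a translate, and use weighted estimates for up to four particles. In the plane the corrector is analysed with logarithmic capacity, and the passage from the Stosszahlansatz to the equation is taken from \cite{HR3}. Yaghouti, Rezakhanlou and Hammond \cite{YRH} shortened the argument by means of a general correlation bound. They work in dimension at least three with bounded $d$ and $\alpha$, and remark that the method adapts to the plane. The corrector, the translate and the four-particle estimate all remain. Hammond's survey \cite{Ha}, whose labelling of particles we follow, also treats dimension at least three.

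The idea of applying It\^o's formula to a pair functional is taken from \cite{HR3}. Section 2 of that paper even tries the uncorrected potential, before discarding it because of the extra term produced by collisions. Armend\'ariz \cite{Ar} uses a truncated Green function for coagulation on the circle. The comparison of Green functions in our Lemma~\ref{light} is the principle behind the correlation bounds of \cite{HR2,HR3,YRH}, and the proof of Lemma~\ref{heavy} is a localised and reweighted form of that of \cite[Lemma 2.2]{HR2}. No result of these papers is used.

There are three simplifications. First, in the plane the extra collision term is a multiple of the very quantity we want, so no corrector is needed. Second, jumps are bounded in absolute value rather than compensated, so no four-particle term arises. Third, a light particle can meet a heavy one only once, so a bound at a single stopping time replaces the weighted three-particle estimates. Section 2 proves Proposition~\ref{stoss}, and Section 3 deduces Theorem~\ref{main}.

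\section{Proving the Stosszahlansatz}

Fix $n$, $m$ and $J$, and choose $T>0$ so that $J$ vanishes for $t\ge T$. Put $a=\max\{n,m\}$, $D=d(n)+d(m)$ and $\Lambda=\Lambda_{n,m}(J)$. Throughout, $\delta\in(0,1]$ and $N$ is large, depending on $\delta$. Constants $C$ may depend on the data of the model and on $n,m,J,T$. Further dependence is shown by subscripts, and no constant depends on $N$. Define
\[
G=\varphi(\cdot/\delta)*V^\e,\qquad
X(t)=L^{-2}\sum_{i\ne j}\chi_{ij}\,J(x_i,t)\,G(x_i-x_j),
\]
and, for a function $W$ on the plane,
\[
I[W]=L^{-2}\int_0^T\sum_{i\ne j}\chi_{ij}\,J(x_i,t)\,W(x_i-x_j)\,dt .
\]
By \eqref{phi}, $\Delta G=\eta^\delta*V^\e-V^\e$. Since $X(T)=0$, It\^o's formula gives
\begin{equation}\label{ito}
0=X(0)+D\,I[\eta^\delta*V^\e]-D\,I[V^\e]+H+S+K_2+K_3 .
\end{equation}
The drift terms in which a derivative falls on $J$ form
\[
H=L^{-2}\int_0^T\sum_{i\ne j}\chi_{ij}\Big[\big(\partial_tJ+d(n)\Delta J\big)(x_i,t)\,G(x_i-x_j)+2d(n)\nabla J(x_i,t)\cdot\nabla G(x_i-x_j)\Big]dt,
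\]
and the stochastic integral is $S=\sum_i\int_0^T\sqrt{2d(m_i)}\,\nabla_{x_i}X\cdot dB_i$. The last two terms in \eqref{ito} make up the sum of the jumps of $X$. A collision deletes the summands indexed by the colliding pair, which contributes
\[
K_2=-L^{-2}\sum_{i\ne j}\int_0^T\chi_{ij}(t-)\,J(x_i,t)\,G(x_i-x_j)\,d\nu_{ij}(t).
\]
It may also switch on or off summands that pair a colliding particle with a third one. The total of these changes is $K_3$.

For an integer $M\ge a$, let $A_M=A_M(a,T)$ be the event that, at some time in $[0,T]$, particle $1$ has mass at most $a$ and collides with a particle of mass greater than $M$. We will show that
\begin{align}
\E|X(0)|+\E|H|&\le C\delta,\label{e1}\\
|K_2+\Lambda/2\pi|&\le C_\delta L^{-1},\label{e2}\\
\E|K_3|&\le C_M\delta^2+C\,\PP(A_M)^{1/2},\label{e3}\\
\E S^2&\le CL^{-1}.\label{e4}
\end{align}

\subsection{Bounds on the function $G$}

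\begin{lemma}\label{G}
The function $G$ is even, non-negative, of class $C^2$, and supported in $\{|x|\le2\}$. It satisfies
\begin{gather*}
\|G\|_1\le C\delta^2,\qquad\|\nabla G\|_1\le C\delta,\qquad\|\Delta G\|_1\le C,\\
\|G\|_\infty+\|G\|_2^2+\|\nabla G\|_2^2\le CL,
\end{gather*}
and $|G-L/2\pi|\le C_\delta$ on the support of $V^\e$.
\end{lemma}

\begin{proof}
The logarithmic potential of a compactly supported H\"older function is $C^2$ \cite[Lemma 4.2]{GT}, and $\varphi$ differs from the logarithmic kernel by a smooth function. So $G\in C^2$. Its sign, symmetry and support are clear. The $L^1$ bounds follow by scaling, because $\varphi$, $\nabla\varphi$ and $\eta$ are integrable. Next,
\[
2\pi G(\e z)=\int\theta\big(\e(z-y)/\delta\big)\Big(L+\log\delta+\log\frac1{|z-y|}\Big)V(y)\,dy .
\]
This is at most $L+C$ for all $z$. If $z$ is in the support of $V$, the factor $\theta$ equals one, so the integral is within $C$ of $L+\log\delta$. Finally, $\|G\|_2^2+\|\nabla G\|_2^2=\int G\,(G-\Delta G)\le C\|G\|_\infty$.
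\end{proof}

\subsection{Lemmas bounding particle encounters}

The first lemma concerns particles of bounded mass. Its point is that they change their diffusivity only a bounded number of times.

\begin{lemma}\label{light}
Let $p\in\{2,3\}$, $M\in\N$ and $R>0$. Write $\bx=(x_1,\dots,x_p)$ and $\ell=\one\{1\le m_1,\dots,m_p\le M\}$. Let $F\ge0$ be continuous and let $\Phi$ be $C^2$, both supported in the ball of radius $R$ about the origin of $\R^{2p}$. Then, for every stopping time $\tau$ with $0<\tau\le T$,
\begin{align}
\E\int_0^T\ell(t)\,F(\bx(t))\,dt&\le C_{M,R}\|F\|_1,\label{occ}\\
\E\big[\ell(\tau-)\,|\Phi(\bx(\tau))|\big]&\le C_{M,R}\|\Delta\Phi\|_1.\label{stop}
\end{align}
\end{lemma}

\begin{proof}
Let $u=|\cdot|^{2-2p}*F$. Consider a Brownian motion $\mathbf y$ in $\R^{2p}$ with generator $\sum_id(n_i)\Delta_{x_i}$, where $1\le n_1,\dots,n_p\le M$. After a linear change of variables it is standard, so its Green function is comparable with $|\cdot|^{2-2p}$. Hence $v(y)=\mathbb E_y\int_0^\infty F(\mathbf y(s))\,ds$ satisfies $C_M^{-1}u\le v\le C_Mu$. By the Markov property, $v(\mathbf y(t))+\int_0^tF(\mathbf y(s))\,ds$ is a martingale.

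A mass outside $[1,M]$ never enters this interval, so $\ell(t)=\one\{t<\zeta\}$ for a stopping time $\zeta$. Let $\sigma_0=0$, and let $\sigma_k$ be the minimum of $\tau\wedge\zeta$ and the $k$-th jump time of $(m_1,\dots,m_p)$. Each jump before $\zeta$ increases $m_1+\dots+m_p$, so $\sigma_{pM}=\tau\wedge\zeta$. If $\sigma_k<\tau\wedge\zeta$, then on $[\sigma_k,\sigma_{k+1}]$ the process $\bx$ is one of the Brownian motions just described. Optional stopping gives
\[
\E\Big[u(\bx(\sigma_{k+1}))+\int_{\sigma_k}^{\sigma_{k+1}}F(\bx(t))\,dt\ \Big|\ \mathcal F_{\sigma_k}\Big]\le C_M\,u(\bx(\sigma_k)),
\]
where $(\mathcal F_t)$ is the filtration of the whole system. Taking $C_M\ge1$, this also holds if $\sigma_k=\tau\wedge\zeta$. Iterating $pM$ times,
\[
\E\Big[u(\bx(\tau\wedge\zeta))+\int_0^{\tau\wedge\zeta}F(\bx(t))\,dt\,;\ \zeta>0\Big]\le C_M\,\E\big[u(\bx(0));\ \zeta>0\big].
\]
On $\{\zeta>0\}$, the point $\bx(0)$ has the sub-probability density $\prod_{i\le p}\big(Z^{-1}\sum_{l\le M}h_l(x_i)\big)$. This density is integrable and locally bounded, so its convolution with $|\cdot|^{2-2p}$ is locally bounded. The right-hand side is therefore at most $C_{M,R}\|F\|_1$.

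The choice $\tau=T$ gives \eqref{occ}. For \eqref{stop}, take $F=|\Delta\Phi|$. Then $|\Phi|\le Cu$, since $\Phi$ is the Newtonian potential of $-\Delta\Phi$.
\end{proof}

The second lemma says that heavy partners are rare. It is the only place where we use \eqref{h2}, or the probabilities with which the survivor of a collision is chosen.

\begin{lemma}\label{heavy}
For all $a$ and $T$, $\ \lim_{M\to\infty}\limsup_{N\to\infty}\PP(A_M)=0$.
\end{lemma}

\begin{proof}
In this proof $\delta=1$. Let $w(l)=l/\bar d(l)$ and $w(0)=0$. Given $R>0$, put
\[
\kappa=\one\{|x_1(0)|\le R,\ 1\le m_1\le a\},\qquad Y=\kappa\,w(m_2)\,G(x_1-x_2).
\]
A collision of particle $1$ with a particle $k\ge3$ cannot increase $Y$. A collision of particle $2$ with $k\ge3$ does not increase $Y$ on average, because
\[
\frac{m_2}{m_2+m_k}\,w(m_2+m_k)=\frac{m_2}{\bar d(m_2+m_k)}\le w(m_2).
\]
A collision of $1$ with $2$ sends $Y$ to zero. Writing $\alpha_{12}=\alpha(m_1,m_2)$, the drift of $Y$ is thus at most
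\[
\kappa\,w(m_2)\Big[\big(d(m_1)+d(m_2)\big)(\eta*V^\e-V^\e)-L^{-1}\alpha_{12}\,GV^\e\Big](x_1-x_2).
\]
When $\kappa=1$, the coefficient $d(m_1)$ is bounded above and away from zero, and so $w(m_2)(d(m_1)+d(m_2))\le Cm_2$. Also $\eta*V^\e\le C$, and $G\ge L/4\pi$ on the support of $V^\e$. The drift is therefore at most
\[
Cm_2-C^{-1}\kappa\,w(m_2)(1+\alpha_{12})V^\e(x_1-x_2).
\]
By independence at time zero and \eqref{h1}, $\E Y(0)\le C_R\|G\|_1\,\E m_2(0)\le C_R$. Given the initial configuration, all coefficients are bounded and Dynkin's formula applies. Since $Y(T)\ge0$, it yields, with \eqref{mass},
\[
\E\int_0^T\kappa\,w(m_2)(1+\alpha_{12})V^\e(x_1-x_2)\,dt\le C_R .
\]
Summing the collision rates of particle $1$ over its $N-1$ possible partners, we obtain
\begin{align*}
\PP\big(A_M,\ |x_1(0)|\le R\big)&\le Z\,\E\int_0^T\kappa\,\one\{m_2>M\}\,\alpha_{12}V^\e(x_1-x_2)\,dt\\
&\le C_R\sup_{k\le a,\ l>M}\frac{\bar d(l)}{l}\cdot\frac{\alpha(k,l)}{1+\alpha(k,l)} .
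\end{align*}
By \eqref{h2} this tends to zero as $M\to\infty$. Now let $R\to\infty$.
\end{proof}

\subsection{Estimating the terms}

Fix a smooth, compactly supported $\psi:\R^2\to[0,1]$ that equals one within distance $2$ of the support of every $J(\cdot,t)$. Put $\ell_i=\one\{1\le m_i\le a\}$. This is non-increasing in time, and $\chi_{ij}\le\ell_i\ell_j$.

\subsubsection{The cases of $X(0)$, $H$ and $K_2$}

As $h_n$ and $h_m$ are locally bounded, $\E|X(0)|\le C\|G\|_1$. By exchangeability and \eqref{occ} with $p=2$ and $M=a$, we have $\E|H|\le C(\|G\|_1+\|\nabla G\|_1)$. Lemma~\ref{G} now gives \eqref{e1}.

When $i$ and $j$ collide, $x_i-x_j$ is in the support of $V^\e$, where $|G-L/2\pi|\le C_\delta$. There are fewer than $N$ collisions, so $|K_2+\Lambda/2\pi|\le C_\delta NL^{-2}$. This is \eqref{e2}.

\subsubsection{The case of $K_3$}

Let $P_{ij}=\ell_i\ell_j\psi(x_i)G(x_i-x_j)$. Suppose that $i$ collides with $k$ at time $t$, and let $j$ be a third particle. Both before and after the collision, the summands of $X$ indexed by $(i,j)$ and $(j,i)$ are at most $CL^{-2}P_{ij}(t-)$ in absolute value. By exchangeability,
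\[
\E|K_3|\le CL^{-1}\,\E\sum_{j,k\ge2,\ j\ne k}\ \int_0^TP_{1j}(t-)\,d\nu_{1k}(t).
\]
We split the integral according to the mass $m_k(t-)$.

For $m_k(t-)\le M$, replace $\nu_{1k}$ by its compensator and use \eqref{occ} with $p=3$. The contribution is at most
\[
C_M\,\E\int_0^TP_{12}\,\one\{1\le m_3\le M\}\,V^\e(x_1-x_3)\,dt\le C_M\|\psi\|_1\|G\|_1\le C_M\delta^2 .
\]

After a collision with $m_k(t-)>M$, we have $\ell_1=0$ forever. So at most one such collision contributes, and only on the event $A_M$. Let $\tau$ be the time of the collision defining $A_M$, with $\tau=T$ if there is none. With $U=L^{-1}\sum_{j\ge2}P_{1j}(\tau-)$, the contribution is at most
\[
C\,\E[U;A_M]\le C\,(\E U^2)^{1/2}\,\PP(A_M)^{1/2}.
\]
It remains to show that $\E U^2\le C$. Put
\[
\Phi_2=\psi(x_1)G(x_1-x_2),\qquad\Phi_3=\psi(x_1)G(x_1-x_2)G(x_1-x_3).
\]
Expand the square, use $G\le CL$ in the diagonal terms, and apply \eqref{stop} with mass bound $a$:
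\[
\E U^2\le C\,\E\big[(\ell_1\ell_2\Phi_2)(\tau-)\big]+C\,\E\big[(\ell_1\ell_2\ell_3\Phi_3)(\tau-)\big]\le C\|\Delta\Phi_2\|_1+C\|\Delta\Phi_3\|_1 .
\]
These constants do not depend on $M$. By the product rule, $\Delta\Phi_2$ and $\Delta\Phi_3$ are finite sums of terms in which each factor is either kept or replaced by its gradient or its Laplacian. In the variables $x_1$, $x_1-x_2$, $x_1-x_3$, the $L^1$ norm of such a term is at most the product of the $L^1$ norms of its factors. These are bounded by Lemma~\ref{G}, which proves \eqref{e3}.

\subsection{The martingale term}

With $\hat G=G+|\nabla G|$, we have $|\nabla_{x_i}X|\le CL^{-2}\sum_{j\ne i}\ell_i\ell_j\psi(x_i)\hat G(x_i-x_j)$. Use the It\^o isometry and expand the square. Then \eqref{occ}, with $p=2$ for the diagonal terms and $p=3$ for the others, gives
\[
\E S^2\le CL^{-4}\big(N^2\|\hat G\|_2^2+N^3\|\hat G\|_1^2\big).
\]
By Lemma~\ref{G} this is at most $CL^{-1}$, which is \eqref{e4}.

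\subsection{Combining the estimates}

Write $Y\approx Y'$ if $\lim_{\delta\downarrow0}\limsup_N\E|Y-Y'|=0$. In \eqref{e3}, let $N\to\infty$, then $\delta\to0$, and then $M\to\infty$. Lemma~\ref{heavy} shows that $K_3\approx0$. With \eqref{e1}, \eqref{e2} and \eqref{e4}, the identity \eqref{ito} becomes
\begin{equation}\label{balance}
D\,I[V^\e]+\Lambda/2\pi\approx D\,I[\eta^\delta*V^\e].
\end{equation}
The difference $\Lambda-\alpha(n,m)I[V^\e]$ is a compensated sum of fewer than $N$ jumps, each of size at most $C/L$. Its second moment is at most $C/L$, so $\alpha(n,m)I[V^\e]\approx\Lambda$. Also
\[
\Big|I[\eta^\delta*V^\e]-\int J\cdot(\eta^\delta*g_m)\,dg_n\Big|\le C_\delta(\e+L^{-1}),
\]
where $\e$ comes from replacing $\eta^\delta*V^\e$ by $\eta^\delta$, and $L^{-1}$ from adding the terms $i=j$. Multiplying \eqref{balance} by $\alpha(n,m)$, we get
\[
\Big(D+\frac{\alpha(n,m)}{2\pi}\Big)\Lambda\approx D\,\alpha(n,m)\int J\cdot(\eta^\delta*g_m)\,dg_n .
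\]
In view of \eqref{beta}, this is Proposition~\ref{stoss}.\qed

\section{Deriving the macroscopic equation}

We now prove Theorem~\ref{main}. In this section, constants may depend on the masses, times and radii under consideration, but not on $N$, and on $\delta$ only where indicated.

\medskip
\noindent{\bf Step 1. Tightness.}
By Markov's inequality and Prokhorov's theorem, it suffices to show that the mean measures $\E g$ are tight on each time interval $[0,T]$. At time $t$, the mean measure is $Z$ times the law of $(x_1(t),m_1(t))$ restricted to $m_1(t)\ge1$. By \eqref{mass}, $\PP(m_1(t)>M)\to0$ as $M\to\infty$, uniformly in $N$ and $t$. Stopping $x_1$ when $m_1$ leaves $[1,M]$ gives
\[
\PP\big(1\le m_1(t)\le M,\ |x_1(t)-x_1(0)|>R\big)\le4\bar d(M)\,t/R^2 .
\]
The law of $x_1(0)$ does not depend on $N$, and tightness follows. From now on, $\mathcal P$ is a limit point of $\{\mathcal P_N\}$.

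\medskip
\noindent{\bf Step 2. Averaging in time.}
The quadratic expression in Proposition~\ref{stoss} must be replaced by one that is continuous on $\mathcal M$. For $g\in\mathcal M$, define
\[
f_m^\delta(x,t)=\delta^{-8}\int_{\R^2\times[t,\,t+\delta^8]}\eta^\delta(x-y)\,g_m(dy,ds).
\]
For fixed $\delta$, these functions are bounded and Lipschitz in $(x,t)$, uniformly in $g$. They depend continuously on $g$ at each point, and hence locally uniformly. So $\int Jf_m^\delta\,dg_n$, and the integral of $(f_m^\delta)^2$ over a compact set, are bounded continuous functions of $g$.

The set $\{t:m_1(t)=m\}$ is an interval, on which $dx_1=\sqrt{2d(m)}\,dB_1$. The times $t$ for which exactly one of $t$ and $t+r$ lies in this interval have measure at most $2r$. By exchangeability, for $0\le r\le\delta^8$,
\[
\E\int_0^T\big\|(\eta^\delta*g_m)(\cdot,t+r)-(\eta^\delta*g_m)(\cdot,t)\big\|_\infty dt\le C\big(r\|\eta^\delta\|_\infty+\sqrt r\,\|\nabla\eta^\delta\|_\infty\big)\le C\delta .
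\]
Averaging over $r$, and recalling that $g_n(\R^2,t)\le Z$, we may restate Proposition~\ref{stoss} as
\begin{equation}\label{stoss2}
\Lambda_{n,m}(J)\approx\beta(n,m)\int Jf_m^\delta\,dg_n .
\end{equation}

\medskip
\noindent{\bf Step 3. Square-integrable densities.}
For any $R$ and $T$,
\[
\E\int_0^{T+1}\!\!\int_{|x|\le R}(\eta^\delta*g_m)^2\,dx\,dt\le C+C_\delta L^{-1}.
\]
Indeed, on expanding the square, the diagonal terms give $C_\delta L^{-1}$. The others are bounded by \eqref{occ} with $F(x_1,x_2)=\int_{|x|\le R}|\eta^\delta(x-x_1)\eta^\delta(x-x_2)|\,dx$, whose $L^1$ norm does not depend on $\delta$. By Jensen's inequality and the continuity noted in Step 2,
\[
\mathbb E_{\mathcal P}\int_0^T\!\!\int_{|x|\le R}(f_m^\delta)^2\,dx\,dt\le C\qquad\text{for all }\delta\in(0,1].
\]
By Fatou's lemma, $\mathcal P$-almost surely the double integral stays bounded along some sequence $\delta\to0$. Since $f_m^\delta\to g_m$ as distributions on $\R^2\times(0,\infty)$, and $g_m$ does not charge $\{t=0\}$, we conclude that $g_m=f_m\,dx\,dt$ with $f_m\in L^2_{\rm loc}(\R^2\times[0,\infty))$. Now $f_m^\delta$ is a mollification of $f_m$, so it converges to $f_m$ in $L^2_{\rm loc}$. Hence, $\mathcal P$-almost surely,
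\begin{equation}\label{prod}
\lim_{\delta\downarrow0}\int Jf_m^\delta\,dg_n=\iint Jf_nf_m\,dx\,dt .
\end{equation}

\medskip
\noindent{\bf Step 4. The equation.}
Fix $n$ and a test function $J\ge0$ that vanishes for $t\ge T$. It\^o's formula for $\int J(x,t)\,g_n(dx,t)$ shows that
\begin{equation}\label{micro}
\int h_nJ(\cdot,0)\,dx+\int\big(\partial_t+d(n)\Delta\big)J\,dg_n+\frac12\sum_{m<n}\Lambda_{m,n-m}(J)-\sum_{m\ge1}\Lambda_{n,m}(J)
\end{equation}
tends to zero in $L^1(\PP)$. There are three errors in this statement. The fluctuation of the initial term and the Brownian integral each have mean zero and variance at most $C/L$. The gain term evaluates $J$ by averaging over the two colliding particles rather than at the survivor, which costs at most $C\e$.

Particle $1$ collides at most once while its mass is $n$. Therefore, with $A_M=A_M(n,T)$,
\[
\limsup_N\E\sum_{m>M}\Lambda_{n,m}(J)\le Z\|J\|_\infty\limsup_N\PP(A_M)=:\rho_M,
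\]
and $\rho_M\to0$ by Lemma~\ref{heavy}. Drop these terms from \eqref{micro}, and apply \eqref{stoss2} to the finitely many collision terms that remain. The result is a bounded continuous function $\Psi_M^\delta$ on $\mathcal M$ that satisfies
\[
\limsup_{\delta\downarrow0}\mathbb E_{\mathcal P}|\Psi_M^\delta|\le\limsup_{\delta\downarrow0}\limsup_N\E|\Psi_M^\delta|\le\rho_M .
\]
Let $\Psi_M$ be the left-hand side of \eqref{weak} with the sum in $Q_2^n$ restricted to $m\le M$. By \eqref{prod}, $\Psi_M^\delta\to\Psi_M$ almost surely, so Fatou's lemma gives $\mathbb E_{\mathcal P}|\Psi_M|\le\rho_M$. As $J\ge0$, the sequence $\Psi_M$ is non-increasing in $M$, and Fatou's lemma shows that its limit is almost surely zero. By monotone convergence, $\iint Q_2^n(f)J$ is finite and \eqref{weak} holds, $\mathcal P$-almost surely.

It follows that $Q_2^n(f)$ is almost surely locally integrable, as is $Q_1^n(f)$ by Step 3. Every test function is a difference of two non-negative ones, and those supported in a given compact set form a separable space in the $C^2$ norm. So, outside a single $\mathcal P$-null set, \eqref{weak} holds for all $n$ and all $J$. This proves Theorem~\ref{main}.\qed

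\end{document}
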